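\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{tw}{Theorem}
\newtheorem{lemma}[tw]{Lemma}
\newtheorem{corollary}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost everywhere regularity of the exercise boundary and the
exact cost of discrete exercise for American options on multiple
assets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider American options with an arbitrary convex, or
more generally semiconvex, payoff in the multidimensional Black and
Scholes model. The right-hand side of the associated obstacle problem
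is then merely measurable, and the exercise region can be nowhere
dense. We prove that the asset prices at the optimal exercise time
nevertheless have a joint density. We also prove that, almost
everywhere on the set where exercise brings a positive gain, the
exercise boundary has a tangent plane in the measure-theoretic sense
and the price has the classical second order expansion. From this we
obtain the exact first order difference between American and Bermudan
prices in every dimension: the holder of a Bermudan option loses a
quarter of one period's gain from exercise. The same argument gives
the exact error of the penalization method.
\end{abstract}

\section{Introduction}

The early exercise premium formula says that an American option is
worth the European one plus a stream of gains collected in the
exercise region. The gains accrue at the rate $\Psi^-$, where
$\Psi=L_{BS}\psi-r\psi$, $\psi$ is the payoff and $L_{BS}$ is the
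Black and Scholes generator. For particular options on several assets
the formula is due to Broadie and Detemple \cite{BD2}. Klimsiak and
Rozkosz \cite{KR} proved it for all convex payoffs by an argument
which avoids the exercise boundary. This leaves open what the boundary
looks like for such payoffs, where the option is actually exercised,
and how much of the premium is lost when exercise is possible only at
discrete dates.

The regularity theory of the boundary requires regular data. Laurence
and Salsa \cite{LS} proved smoothness for a class of options whose
payoffs are smooth near the exercise set. For smooth obstacles the
singular set is studied by Figalli, Ros-Oton and Serra \cite{FRS},
Colombo \cite{Co}, and Mart\'inez and Ros-Oton \cite{MR}. Lindgren and
Monneau \cite{LM} obtain tangent planes under a Dini condition on
$\Psi$, and Blank \cite{Bl} showed in the elliptic case that continuity
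is not enough. For a convex payoff, $\Psi$ is only measurable and
$L_{BS}\psi$ may have a singular part with full support.

As for discrete exercise, the Bermudan price $V^h$ with dates $h$ apart
differs from the American price $V$ by $O(h)$ (see Bally and Pag\`es
\cite{BP}). Extrapolation in $h$, in use since Geske and Johnson
\cite{GJ}, presupposes that $(V-V^h)/h$ converges. Dupuis and Wang
\cite{DW2} proved this for a perpetual problem on one asset, and
Howison \cite{H} derived a formal expansion for the put of finite
maturity. The related shift of the boundary by a multiple of $\sqrt h$
goes back to Chernoff \cite{Ch}; see also Lai, Yao and AitSahlia
\cite{LYA}. All these works are one-dimensional. We know of no proof
that $(V-V^h)/h$ converges even for the standard put of finite
maturity.

Here we address the three questions for all convex payoffs of
polynomial growth and any number of assets. Theorem \ref{tw.law} shows
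that the vector $S_\tau$ of prices at the optimal exercise time has a
density. Theorem \ref{tw.reg} shows that almost every point with
$\Psi<0$ is crossed by the exercise boundary at a regular point, with
a well defined normal and a finite positive speed. Theorem
\ref{tw.ber} states that in the continuation region
\[
V-V^h=\frac h4\,E\big[e^{-r\tau}\Psi^-(S_\tau);\
\tau<\mbox{maturity}\big]+o(h).
\]
It also justifies Chernoff's shift, and gives the same formula with
$1/2$ in place of $1/4$ for the penalization method (for the put, see
the matched asymptotics in \cite{HRW}). For the usual put options the
coefficient is an explicit combination of the price and the deltas.

In the proofs, monotonicity in time takes the place of continuity of
$\Psi$. The exercise boundary is the graph of a function $\Theta$ of
the prices. A blow-up argument, based on the results of Caffarelli
\cite{C} and Caffarelli, Petrosyan and Shahgholian \cite{CPS}, shows
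that at a bad point $\Theta$ has an approximate strict extremum. Such
points form a Lebesgue null set. The main difficulty is to show that
the optimally stopped process does not charge this set. If time runs
in the opposite direction, the hitting distribution of the boundary is
explicit. This is a version of the known relation between optimal
stopping, the Stefan problem and Rost's barriers (see
\cite{DA,KK,Mc}). We pass from one direction of time to the other path
by path, by comparing the record times of $\Theta(S_s)+s$ and
$\Theta(S_s)-s$. Uniqueness of the normal then comes from martingale
convergence of the gammas of the option, in the spirit of
probabilistic proofs of Fatou's theorem (see \cite{Br}).

\section{Preliminaries}

Under the risk-neutral measure the prices satisfy
\[
dS^i_s=(r-d_i)S^i_s\,ds+\sum_{j=1}^n\sigma_{ij}S^i_s\,dW^j_s,\qquad
S_0=p\in(0,\infty)^n,
\]
where $r,d_i\ge0$ and $a=\sigma\sigma^*$ is positive definite. The
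following assumption on the payoff is in force throughout the paper.
\begin{enumerate}
\item[(A)] The function $\bar\psi(y)=\psi(e^{y_1},\dots,e^{y_n})$ is
continuous and, for some $C$, $0\le\bar\psi\le Ce^{C|y|}$ and
$D^2\bar\psi\ge-Ce^{C|y|}I$ in the sense of distributions.
\end{enumerate}
Every nonnegative convex function on $\BR^n$ of polynomial growth
satisfies (A), and so do the power-product payoffs of \cite{KR}. Under
(A) also $|\nabla\bar\psi|\le Ce^{C|y|}$, with a larger $C$. By
Alexandrov's theorem \cite[Section 6.4]{EG}, $\psi$ has a second order
Taylor expansion at almost every point. Using its coefficients we set
\[
\Psi=L_{BS}\psi-r\psi,\qquad
L_{BS}=\sum_i(r-d_i)p_i\partial_i
+\frac12\sum_{i,j}a_{ij}p_ip_j\partial^2_{ij}.
\]

The letter $t$ always denotes time to maturity. The American price is
\[
V(t,p)=\sup_{\eta\le t}E_p\big[e^{-r\eta}\psi(S_\eta)\big],
\]
the supremum being over stopping times. It is continuous and
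nondecreasing in $t$, so
\[
\Theta(p)=\sup\{t\ge0:V(t,p)=\psi(p)\}\in[0,\infty]
\]
is upper semicontinuous. The continuation region is $\{t>\Theta(p)\}$,
and the first optimal exercise time is
$\tau=\inf\{s\ge0:\Theta(S_s)\ge t-s\}$ (see, e.g., \cite{KS}).

We carry out the proofs in other coordinates. Write $p=e^{\sigma x}$
componentwise, let $b=\sigma^{-1}(r-d_i-a_{ii}/2)_{i\le n}$,
$c=r+|b|^2/2$, and put
\[
g(x)=e^{b\cdot x}\psi(p),\quad U(x,t)=e^{b\cdot x}V(t,p),\quad
f(x)=-e^{b\cdot x}\Psi(p),\quad\theta(x)=\Theta(p).
\]
By Girsanov's theorem, $U(x,t)=\sup_{\eta\le t}E[e^{-c\eta}g(X_\eta)]$,
where $X$ is a standard Brownian motion starting at $x$. The change of
measure preserves null events up to maturity. The function $g$
satisfies the same bounds as $\bar\psi$, and $f=cg-\frac12\Delta g$
a.e. The singular part of $\Delta g$ is nonnegative, so in the sense
of distributions
\begin{equation}
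\label{eq.g} cg-\tfrac12\Delta g\le f^+\le Ce^{C|x|}.
\end{equation}
We write $z=(x,t)$, $H=\partial_t-\frac12\Delta+c$ and
\[
u=U-g,\quad v=U_t,\quad\CC=\{t>\theta(x)\}=\{u>0\},\quad
\EE=\{0<t\le\theta(x)\},
\]
with $v=0$ on $\EE$. The symbols $\nabla$ and $D^2$ refer to $x$.

The next lemma is essentially known (see \cite{JLL,KR}).

\begin{lemma}
\label{lem.basic} On each strip $\BR^n\times[t_1,t_2]$ with $t_1>0$,
the functions $U$, $\nabla U$, $v$, $D^2U$ are bounded by $Ce^{C|x|}$,
and $D^2_{x,t}U\ge-Ce^{C|x|}I$. Moreover, $v>0$ on $\CC$, $f\ge0$ a.e.
on $\{\theta>0\}$, and
\begin{equation}
\label{eq.pde} HU=f\ind_\EE.
\end{equation}
\end{lemma}
\begin{proof}
By scaling,
$U(x,\lambda^2)=\sup_{\eta\le1}E[e^{-c\lambda^2\eta}g(x+\lambda W_\eta)]$.
For bounded $\lambda$, each expectation, its gradient in $(x,\lambda)$
and the negative part of its Hessian are bounded by $Ce^{C|x|}$. These
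bounds pass to the supremum. By the general theory of optimal stopping
$HU\ge0$, with equality on $\CC$. This bounds $\Delta U$ from above,
and hence bounds $D^2U$. Almost everywhere on $\EE$ we have $U_t=0$
and $D^2U=D^2g$, which gives (\ref{eq.pde}) and the sign of $f$.
Finally, $v\ge0$ and $Hv=0$ on $\CC$. If $v$ vanished at
$(x,t)\in\CC$, then by the strong maximum principle it would vanish on
$\{x\}\times(\theta(x),t]$. This would give
$u(x,t)=u(x,\theta(x))=0$, which is false.
\end{proof}

Under $P_z$, $z=(x,t)$, let $X_0=x$ and
\[
Z_s=(X_s,t-s),\qquad Z^*_s=(X_s,t+s).
\]
Then $\tau$ is the exit time of $Z$ from $\CC$. Let $\tau^*\le\infty$
be that of $Z^*$. Expressions containing $Z^*_{\tau^*}$ are understood
to be restricted to $\{\tau^*<\infty\}$. By (\ref{eq.pde}) and the
It\^o--Krylov formula, for every stopping time $\eta\le t$,
\begin{equation}
\label{eq.eep} U(z)=E_z\Big[e^{-c\eta}U(Z_\eta)
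+\int_0^\eta e^{-cs}(f\ind_\EE)(Z_s)\,ds\Big].
\end{equation}
For $\eta=t$ this is the early exercise premium formula.

For a Borel set $A$, the functions $z\mapsto P_z(Z_\tau\in A)$ and
$z\mapsto P_z(Z^*_{\tau^*}\in A)$ solve the forward and the backward
heat equation on $\CC$, respectively. So if one of them vanishes a.e.
on $\CC$, it vanishes everywhere on $\CC$.

Finally, $Q_\rho(z)=B_\rho(x)\times(t-\rho^2,t+\rho^2)$. These
cylinders are the balls of the parabolic distance, denoted by $\dist$.

\section{The exercise boundary and the exercise distribution}

Let
\[
D=\{x:0<\theta(x)<\infty,\ f(x)>0\},
\]
and let $m$ be the image of $f\ind_D\,dx$ under
$x\mapsto(x,\theta(x))$. Differentiating (\ref{eq.pde}) in $t$ gives
\begin{equation}
\label{eq.v} Hv=-m\quad\mbox{on }\{t>0\}.
\end{equation}

\subsection{Flat points}

Let $x_0\in D$ be a point at which $g$ has a second order expansion
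and which is a Lebesgue point of $f$. Almost every point of $D$ has
these properties. Put $z_0=(x_0,\theta(x_0))$ and $f_0=f(x_0)$. For a
function $\phi$ write
\[
\phi^\rho(y,s)=\phi(x_0+\rho y,\theta(x_0)+\rho^2s).
\]
A \emph{blow-up} at $x_0$ is a locally uniform limit in $\BR^{n+1}$ of
$\rho^{-2}u^\rho$ along a sequence $\rho\to0$.

\begin{definition}
A point $x_0$ as above is \emph{flat} if every blow-up at $x_0$ has
the form $f_0(e\cdot y)_+^2$, where the unit vector $e$ may depend on
the sequence.
\end{definition}

\begin{lemma}
\label{lem.flat} At a point $x_0$ as above, every sequence $\rho\to0$
has a subsequence producing a blow-up $\bar u$. Along it,
\begin{equation}
\label{eq.conv}
\begin{aligned}
(\ind_\EE)^\rho&\to\ind_{\{\bar u=0\}}&&\mbox{in }L^1_{loc},\\
(D^2U)^\rho&\to D^2g(x_0)+D^2\bar u&&\mbox{locally uniformly on }
\{\bar u>0\}.
\end{aligned}
\end{equation}
Almost every point of $D$ is flat.
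\end{lemma}
\begin{proof}
\emph{Step 1: blow-ups.} We have $U(z_0)=g(x_0)$ and
$\nabla U(z_0)=\nabla g(x_0)$. Subtract this common affine part from
$U$ and $g$ and rescale. The rescaled $g$ converges to a quadratic
form, and the rescaled $U$ is locally bounded in $W^{2,1}_\infty$ by
Lemma \ref{lem.basic}. This gives a subsequential limit $\bar u\ge0$
with $\bar u(0,0)=0$, $\bar u_s\ge0$, and with $\bar u_s$ and
$D^2\bar u$ bounded. If $\chi$ is a weak limit of $(\ind_\EE)^\rho$,
then (\ref{eq.pde}) and the Lebesgue point property give
\[
\bar u_s-\tfrac12\Delta\bar u=-f_0(1-\chi).
\]
Clearly $\chi=0$ on $\{\bar u>0\}$. The left-hand side vanishes a.e.
on $\{\bar u=0\}$, so $\chi=1$ there. Indicators converging weakly to
an indicator converge in $L^1_{loc}$. This proves the first line of
(\ref{eq.conv}). The second follows from interior estimates for
$HU=0$.

If $\bar u(\cdot,0)\equiv0$, then $\bar u=0$ for $s\le0$. Otherwise
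$\bar u$ has a free boundary point at time $0$. By the classification
of global solutions in \cite{CPS}, a solution of the obstacle problem
on $\{s\le0\}$ with constant right-hand side, quadratic growth and
such a point is convex in $y$ and nonincreasing in $s$. In both cases,
$\bar u$ is convex and independent of $s$ for $s\le0$. This remains
true for $s>0$, because $|\bar u-\bar u(\cdot,0)|$ is subcaloric and
of polynomial growth. Thus every blow-up is a convex solution of
$\Delta\bar u=2f_0\ind_{\{\bar u>0\}}$ on $\BR^n$.

\emph{Step 2: nondegeneracy passes to larger scales.} Let
$M(\rho)=\rho^{-2}\sup_{B_1}u^\rho(\cdot,0)$. If $\bar u(y)>0$, the
maximum principle gives $\sup_{B_1(y)}\bar u\ge f_0/n$. By compactness,
for each $0<\delta<f_0/(4n)$ and all small $\rho$,
\[
M(\rho)\ge\delta\quad\Longrightarrow\quad M(2\rho)\ge\delta.
\]
Hence either $M(\rho)\to0$ or $\liminf M(\rho)>0$. In the first case
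all blow-ups vanish. Then (\ref{eq.conv}), used for $s>0$, shows that
\begin{equation}
\label{eq.min} \{\theta\le\theta(x_0)\}\mbox{ has density zero at }x_0.
\end{equation}

\emph{Step 3: thickness passes to smaller scales.} Suppose that
$\liminf M>0$. For every blow-up, $0$ is then a boundary point of the
convex set $\{\bar u=0\}$. The proportion $\bar\pi(R)$ of $B_R$
occupied by this set is nonincreasing in $R$ and at most $1/2$. If
$\bar\pi(1/2)=\bar\pi(1)>0$, the set coincides in $B_1$ with its
dilation by $2$, so $\bar\pi(0+)=\bar\pi(1)$. By Caffarelli's
alternative \cite{C}, the density of the contact set at a free
boundary point is $0$ or $1/2$. Therefore
\begin{equation}
\label{eq.half} 0<\bar\pi(1/2)\le\bar\pi(1)\quad\Longrightarrow\quad
\bar\pi(1/2)=1/2.
\end{equation}

Let $\pi(\rho)$ be the proportion of $Q_\rho(z_0)$ occupied by $\EE$.
If $\pi(\rho)\to0$, then, looking at times before $\theta(x_0)$, we see
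that
\begin{equation}
\label{eq.max} \{\theta\ge\theta(x_0)\}\mbox{ has density zero at }x_0.
\end{equation}
Otherwise $\limsup\pi>\delta$ for some $\delta\in(0,1/2)$. By
(\ref{eq.conv}), (\ref{eq.half}) and compactness, for small $\rho$ the
inequality $\pi(\rho)\ge\delta$ implies $\pi(\rho/2)\ge\delta$. So
$\pi_*=\liminf\pi>0$. Applying (\ref{eq.half}) along a sequence with
$\pi(\rho/2)\to\pi_*$, we get $\pi_*=1/2$. Consequently the zero set
of every blow-up is a half-space $\{e\cdot y\le0\}$. The function
$\bar u-f_0(e\cdot y)_+^2$ is harmonic and vanishes on that
half-space, so $x_0$ is flat.

\emph{Step 4.} It remains to show that (\ref{eq.min}) and
(\ref{eq.max}) hold only on null sets. Suppose that (\ref{eq.min})
holds on a set of positive measure. Then there are $\rho_0>0$ and a
set $F$ of positive measure such that
\[
|B_{2\rho}(x)\cap\{\theta\le\theta(x)\}|<|B_\rho|/4,\qquad x\in F,\
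\rho\le\rho_0.
\]
Take a ball $B$ of radius $\rho\le\rho_0$ with $|F\cap B|\ge|B|/2$. A
point $x\in F\cap B$ at which $\theta$ is not smaller than its median
over $F\cap B$ violates the inequality. The same argument for
$-\theta$ handles (\ref{eq.max}).
\end{proof}

The exercise region need not contain any ball near a flat point, but
it is still hit quickly. We shall use this in the following form.
\begin{enumerate}
\item[(H)] Let $\ind_{A_j}\to\ind_{\{e\cdot y\le0\}}$ in
$L^1_{loc}(\BR^{n+1})$, and let $z_j$ converge to a point of
$\{e\cdot y\le0\}$. Then the time which $Z$ or $Z^*$, started at
$z_j$, needs to reach $A_j$ tends to zero in probability.
\end{enumerate}
Indeed, during $[0,\eps]$ the time spent in the half-space converges
in law to a strictly positive variable, while the expected time spent
in the half-space outside $A_j$ tends to zero.

\subsection{The exercise distribution}

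We first find the exit distribution of $Z^*$.

\begin{lemma}
\label{lem.rost} For $t_0>0$ and Borel
$A\subset\BR^n\times(t_0,\infty)$,
\[
m(A)=\int_{\{\theta<t_0\}}v(x,t_0)\,
E_{(x,t_0)}\big[e^{-c\tau^*};\,Z^*_{\tau^*}\in A\big]\,dx.
\]
Consequently, a Borel set $A\subset\{t>0\}$ satisfies $m(A)=0$ if and
only if $P_z(Z^*_{\tau^*}\in A)=0$ for all $z\in\CC$.
\end{lemma}
\begin{proof}
Let $\varphi$ be continuous with compact support in $\{t>t_0\}$, and
put $w(z)=E_z[e^{-c\tau^*}\varphi(Z^*_{\tau^*})]$. The function $w$ is
bounded, has Gaussian decay in $x$, vanishes for large $t$, and solves
the adjoint equation $H^*w=0$ on $\CC$. For $0<\delta<t_0$ let
$v_\delta(x,t)=(U(x,t)-U(x,t-\delta))/\delta$. On $\{t\ge t_0\}$ this
function is continuous and nonnegative, vanishes on $\EE$, and
satisfies
\[
Hv_\delta=-\delta^{-1}f\ind_{\{\theta<t\le\theta+\delta\}}.
\]

Take a smooth convex $\Phi_\eps$ with $\Phi_\eps=0$ on $[0,\eps]$,
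$\Phi_\eps'=1$ on $[2\eps,\infty)$ and $\Phi_\eps''\le2/\eps$. The
support of $\Phi_\eps(v_\delta)$ lies in $\CC$. Integration by parts,
with a cut-off in $x$ which is then removed, gives
\[
\int_{\BR^n}\big(w\,\Phi_\eps(v_\delta)\big)(x,t_0)\,dx
=-\int_{\{t>t_0\}}w\,H\Phi_\eps(v_\delta)\,dz.
\]
Since $v_\delta\ge0$, the bound on its second derivatives yields
$|\nabla v_\delta|^2\le C_\delta e^{C|x|}v_\delta$. Hence
$\Phi_\eps''(v_\delta)|\nabla v_\delta|^2\le
4C_\delta e^{C|x|}\ind_{\{0<v_\delta\le2\eps\}}$. Letting $\eps\to0$
we obtain
\[
\int_{\BR^n}(wv_\delta)(x,t_0)\,dx=\int_Df(x)\,\frac1\delta
\int_{\theta(x)}^{\theta(x)+\delta}w(x,t)\ind_{\{t>t_0\}}\,dt\,dx.
\]
If $x$ is flat, then (\ref{eq.conv}) and (H) at the scale $\sqrt s$
show that $w(x,\theta(x)+s)\to\varphi(x,\theta(x))$ as $s\downarrow0$.
By Lemma \ref{lem.flat} and dominated convergence, the right-hand side
tends to $\int\varphi\,dm$ as $\delta\to0$. This proves the identity.
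The last assertion follows because $v>0$ on $\CC$.
\end{proof}

\begin{tw}
\label{tw.law} Assume \mbox{\rm(A)}.
\begin{enumerate}
\item[\rm(i)] For every starting point $(t,p)$ in the continuation
region, the law of $S_\tau$ is absolutely continuous with respect to
the Lebesgue measure, and $\Theta(S_\tau)=t-\tau$ a.s. on
$\{\tau<t\}$.
\item[\rm(ii)] Conversely, let $N$ be a Borel subset of
$\{0<\Theta<\infty,\ \Psi<0\}$. If $P(\tau<t,\,S_\tau\in N)=0$ for all
starting points in the continuation region, then $N$ is Lebesgue null.
\end{enumerate}
\end{tw}
\begin{proof}
(i) Let $N\subset\BR^n$ be a Borel null set and
\[
A=\{(x,t):t>0,\mbox{ and }x\in N\mbox{ or }t\ne\theta(x)\}.
\]
Then $m(A)=0$. Since $X_t$ has a density, it suffices to show that
$P_z(Z_\tau\in A)=0$ on $\CC$.

Fix $x$ with $\theta(x)<\infty$ and a Brownian path from $x$. We
consider all maturities $\ell>\theta(x)$ at once. Put
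\[
Y_s=\theta(X_s)+s,\qquad\tau_\ell=\inf\{s\ge0:Y_s\ge\ell\}.
\]
By upper semicontinuity, $\tau_\ell>0$ and $Y_{\tau_\ell}\ge\ell$. The
exit point for maturity $\ell$ is $(X_{\tau_\ell},\ell-\tau_\ell)$.
Let $L$ be the set of $\ell$ for which it belongs to $A$. By Fubini's
theorem and continuity of the exit probabilities, it is enough to
prove that $|L|=0$ a.s. The function $\ell\mapsto\tau_\ell$ is
nondecreasing, so it has a finite derivative $\tau'_\ell$ at almost
every $\ell$.

Suppose first that $\ell\in L$ and $\tau'_\ell>0$. Then
$Y_{\tau_\ell}=\ell$, for otherwise $\tau_\cdot$ would be constant to
the right of $\ell$. Hence $\tau_\ell$ belongs to
$J=\{s:X_s\in N\}$, which is a.s. a null set. For any nondecreasing
function,
\[
\int_{\{\ell:\,\tau_\ell\in J\}}\tau'_\ell\,d\ell\le|J|,
\]
as one sees by first taking $J$ to be an interval. So this part of $L$
is null.

Suppose now that $\ell\in L$ and $\tau'_\ell=0$. For $s<\tau_\ell$
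close to $\tau_\ell$ we then have $\tau_{\ell-4(\tau_\ell-s)}>s$. Thus
there is a rational $q\in(0,\tau_\ell)$ such that
\begin{equation}
\label{eq.rec} Y_s<\ell-4(\tau_\ell-s),\qquad q\le s<\tau_\ell.
\end{equation}
Let $L_q$ be the set of $\ell\in L$ with $\tau_\ell>q$ which satisfy
(\ref{eq.rec}). For $\ell\in L_q$ put $\ell^*=\ell-2\tau_\ell$. Then
\[
\theta(X_s)<\ell^*+s\quad(q\le s<\tau_\ell),\qquad
\theta(X_{\tau_\ell})\ge\ell^*+\tau_\ell.
\]
In other words, the path $(X_s,\ell^*+s)$, $s\ge q$, starts in $\CC$
and leaves $\CC$ at the same point
$(X_{\tau_\ell},\ell-\tau_\ell)\in A$.

For each fixed real $k$, the probability that $(X_s,k+s)$, $s\ge q$,
starts in $\CC$ and leaves it through $A$ is zero. This follows from
Lemma \ref{lem.rost} and the Markov property. By Fubini's theorem,
$\{\ell^*:\ell\in L_q\}$ is therefore a.s. null. If $\ell_1<\ell_2$
lie in $L_q$, then
$\ell_2-\ell_1\ge4(\tau_{\ell_2}-\tau_{\ell_1})$; when the two times
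differ, apply (\ref{eq.rec}) with $\ell=\ell_2$ and
$s=\tau_{\ell_1}$. It follows that
$\ell_2-\ell_1\le2(\ell_2^*-\ell_1^*)$. So $L_q$ is a Lipschitz image
of a null set, and (i) is proved.

(ii) Regard $N$ as a subset of $D$ and let $A=N\times(0,\infty)$. For
$k>\theta(x)$ put $\tau^*_k=\inf\{s:\theta(X_s)\ge k+s\}$. When this
time is finite, set $\ell(k)=k+2\tau_k^*$. We have
$Y_s<k+2s<\ell(k)$ for $s<\tau^*_k$, and $Y_{\tau_k^*}\ge\ell(k)$. So
$\tau_{\ell(k)}=\tau^*_k$, and the two exit points coincide. By
assumption, a.s. the set of $\ell$ with exit point in $A$ is null. The
map $k\mapsto\ell(k)$ does not decrease distances, so the set of $k$
with exit point in $A$ is null too. Therefore
$P_z(Z^*_{\tau^*}\in A)=0$ on $\CC$. Lemma \ref{lem.rost} gives
$\int_Nf\,dx=m(A)=0$.
\end{proof}

\subsection{Tangent planes}

At a flat point the direction $e$ might rotate as the scale decreases.
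To exclude this almost everywhere we need to know how positive
solutions behave near such a point.

\begin{lemma}
\label{lem.lin} Let $x_0$ be flat. Near $z_0$, let $w$ be a bounded
distributional subsolution of the forward or the backward heat
equation, which vanishes on $\EE$ and is a positive solution on $\CC$.
Put $N_w(\rho)=\sup_{Q_\rho(z_0)}w$. Along any sequence $\rho\to0$
producing the blow-up $f_0(e\cdot y)_+^2$,
\[
w^\rho/N_w(\rho)\to(e\cdot y)_+
\]
locally uniformly on $\BR^{n+1}$, and locally smoothly on
$\{e\cdot y>0\}$.
\end{lemma}
\begin{proof}
We treat the forward equation; for the other one reverse time. Choose
unit vectors $e_\rho$ with
$\rho^{-2}u^\rho-f_0(e_\rho\cdot y)_+^2\to0$. Then
\begin{equation}
\label{eq.slow} \sup_{\rho/2\le\rho'\le\rho}|e_{\rho'}-e_\rho|\to0.
\end{equation}
Let $a_\rho=z_0+(\rho e_\rho,-\rho^2)$. Harnack's inequality gives
$w(a_\rho)\le Cw(a_{\rho/2})$ for small $\rho$. Hence
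$N_w(\rho)/\rho^k\to\infty$ for some $k\ge2$. Fix a small $\rho_0$.
There are then arbitrarily small $\rho$ such that
\begin{equation}
\label{eq.growth} N_w(2^i\rho)\le2^{ik}N_w(\rho)\quad
\mbox{for all }i\ge0\mbox{ with }2^i\rho\le\rho_0.
\end{equation}

Take a sequence of such scales with $e_\rho\to e$. The functions
$w^\rho/N_w(\rho)$ are locally bounded, and a subsequence converges
smoothly on $\{e\cdot y>0\}$ to a solution $\bar w\ge0$ of polynomial
growth. Let $z$ belong to $\{e\cdot y\le0\}$ and fix $\eps>0$. By
(\ref{eq.conv}), for small $\rho$ the function $w^\rho$ vanishes on at
least a third of the earliest quarter of $Q_\eps(z)$. By the weak
Harnack inequality, its supremum on $Q_{\eps/4}(z)$ is at most a fixed
fraction of its supremum on $Q_\eps(z)$. Iterating, we get
\[
\limsup_{\rho\to0}\,\sup_{Q_\eps(z)}w^\rho/N_w(\rho)\le C\eps^\alpha
\]
with $\alpha>0$, locally uniformly in $z$. So $\bar w$, extended by
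zero, is continuous, the convergence is locally uniform on
$\BR^{n+1}$, and $\sup_{Q_1}\bar w=1$.

The odd reflection of $\bar w$ is a caloric polynomial. Its
parabolically homogeneous part of highest degree has the sign of
$e\cdot y$. Caloric polynomials homogeneous of different degrees are
orthogonal at $s=-1$ for the standard Gaussian measure, so this degree
is $1$. Thus $\bar w=(e\cdot y)_+$.

In particular, $N_w(\rho)/N_w(\rho/2)\to2<2^k$ along scales satisfying
(\ref{eq.growth}). So for small $\rho$, property (\ref{eq.growth})
passes from $\rho$ to $\rho/2$. Up to a constant factor it therefore
holds for all small $\rho$, and the preceding argument applies to
every sequence.
\end{proof}

Recall that a function is approximately differentiable at a point if
it is differentiable along a set of density one at that point.

\begin{tw}
\label{tw.reg} Assume \mbox{\rm(A)}. At almost every $p$ with
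$0<\Theta(p)<\infty$ and $\Psi(p)\ne0$, the function $\Theta$ is
approximately differentiable, $\nabla\Theta(p)\ne0$, and
\begin{equation}
\label{eq.exp} V(\Theta(p)+s,p+y)-\psi(p+y)
=\Psi^-(p)\,(\nu(p)\cdot y)_+^2+o(|y|^2+|s|)
\end{equation}
as $(y,s)\to0$, where
\[
\nu(p)=-\Big(\sum_{i,j}a_{ij}p_ip_j\,\partial_i\Theta(p)\,
\partial_j\Theta(p)\Big)^{-1/2}\nabla\Theta(p).
\]
In particular, the dilations about $p$ of the exercise region at time
$\Theta(p)$ converge locally in measure to a half-space.
\end{tw}
\begin{proof}
By Lemma \ref{lem.basic} we need only consider points of $D$.

\emph{Step 1: the path does not reach the boundary through thin sets.}
Fix $T>0$ and start $Z$ from $(X_0,T)$, with $X_0$ standard Gaussian.
Let $\omega$ be the law of $Z_\tau$, and define $G$ by
\[
\int G\varphi\,dz=E\int_0^\tau\varphi(Z_s)\,ds.
\]
On $\{0<t<T\}$ the function $G$ is bounded and vanishes on $\EE$, and
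$G_t+\frac12\Delta G=\omega$ by It\^o's formula. It is positive on
$\CC$, because each point of $\CC$ is joined to $\{t=T\}$ by a
vertical segment in $\CC$. So Lemma \ref{lem.lin} applies to $G$ at
every flat $x_0$ with $\theta(x_0)<T$. It shows that the rescalings of
$\omega/(\rho^nN_G(\rho))$ converge, along subsequences, to one half
of the surface measure of a hyperplane $\{e\cdot y=0\}$. Consequently,
for small $\rho$,
\begin{equation}
\label{eq.om} \rho^nN_G(10\rho)\le C\omega(Q_\rho(z_0)).
\end{equation}

Let $O\subset\CC$ be open and $q\in(0,T)$. Let $A$ be the set of
points $z_0=(x_0,\theta(x_0))$ such that $x_0$ is flat,
$\theta(x_0)<T-q$ and
\[
\liminf_{\rho\to0}\rho^{-n-2}|O\cap Q_\rho(z_0)|=0.
\]
Put $\Lambda=\{q<\tau,\ Z_s\in O\mbox{ for }q\le s<\tau\}$. We claim
that
\begin{equation}
\label{eq.thin} P(\Lambda\cap\{Z_\tau\in A\})=0.
\end{equation}
Take $z_0\in A$, a small $\rho$, and a nonnegative cut-off function
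equal to $1$ on $Q_{5\rho}(z_0)$ and supported in $Q_{10\rho}(z_0)$.
On $\{q<\tau\}$ apply It\^o's formula to it between $q$ and the first
later exit from $O$. Together with (\ref{eq.om}) this gives
\begin{align*}
P(\Lambda\cap\{Z_\tau\in Q_{5\rho}(z_0)\})
&\le C\rho^{-2}\int_{O\cap Q_{10\rho}(z_0)}G\,dz\\
&\le C\rho^{-n-2}|O\cap Q_{10\rho}(z_0)|\;\omega(Q_\rho(z_0)).
\end{align*}
Given $\eps>0$, choose $\rho=\rho(z_0)\le1$ so that the last expression
is at most $\eps\,\omega(Q_\rho(z_0))$. By Vitali's lemma there are
countably many disjoint cylinders of this kind whose fivefold
enlargements cover $A$. So the probability in (\ref{eq.thin}) is at
most $\eps$, which proves the claim.

\emph{Step 2: uniqueness of the blow-up.} All derivatives of $U$ are
annihilated by $H$ on $\CC$. Hence $e^{-cs}D^2U(Z_s)$ and
$e^{-cs}v_t(Z_s)$ are continuous local martingales on $[0,\tau)$. On
$\{0<\tau<T\}$, Lemma \ref{lem.basic} shows that the paths of the
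first are bounded and those of the second are bounded below. So both
have finite limits a.s. on this event. Locally $D^2_{x,t}U+CI\ge0$ and
$|D^2U|\le C$, which implies $|\nabla v|^2\le C'(v_t+C)$. Thus
$\nabla v(Z_s)$ is bounded as well.

Consider the countably many open sets
\[
O=\{z\in\CC:|D^2U(z)-M|<\eps,\ |\nabla v(z)|<k\},
\]
with $\eps$, $k$ and the matrix $M$ rational. A.s. on $\{0<\tau<T\}$,
for each $\eps$ the path stays in one of them from some rational time
until $\tau$. By (\ref{eq.thin}) and Theorem \ref{tw.law}(i), the
following holds a.s. at $x_0=X_\tau$ whenever $0<\tau<T$ and $X_\tau$
is flat:
\begin{equation}
\label{eq.dens} \mbox{for each }\eps\mbox{ there are }M,k\mbox{ with }
\liminf_{\rho\to0}\rho^{-n-2}|O\cap Q_\rho(z_0)|>0.
\end{equation}
As $T$ is arbitrary, Theorem \ref{tw.law}(ii) shows that
(\ref{eq.dens}) holds at Lebesgue almost every flat point.

Fix such a point and a sequence producing a blow-up
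$f_0(e\cdot y)_+^2$. By (\ref{eq.conv}) and (\ref{eq.dens}), the
rescaled sets $O$ eventually meet a fixed compact subset of
$\{e\cdot y>0\}$. Using (\ref{eq.conv}) again, we obtain
\[
|D^2g(x_0)+2f_0\,e\otimes e-M|\le\eps.
\]
Here $M$ does not depend on the sequence and $\eps$ is arbitrary, so
$e\otimes e$ is unique. By (\ref{eq.slow}), $e=e(x_0)$ is unique. Thus
\begin{equation}
\label{eq.exp2} u(x_0+y,\theta(x_0)+s)
=f_0(e(x_0)\cdot y)_+^2+o(|y|^2+|s|).
\end{equation}
By (\ref{eq.v}), Lemma \ref{lem.lin} also applies to $e^{ct}v$. On the
same compact set, $\rho|\nabla v|^\rho/N_v(\rho)$ therefore tends to
$1$. Hence $N_v(\rho)=O(\rho)$. Testing (\ref{eq.v}) with a cut-off
function, we get
\begin{equation}
\label{eq.m} m(Q_\rho(z_0))=O(\rho^{n+1}).
\end{equation}

\emph{Step 3: differentiability.} By (\ref{eq.exp2}),
$\theta(x_0+y)<\theta(x_0)$ for all small $y\ne0$ with
$e(x_0)\cdot y\ge|y|/2$. So, up to a null set, $D$ is a countable
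union of measurable sets $F$ with the following properties. There is
a closed cone $\Gamma$, spanned by a basis of $\BR^n$, such that
$\theta(x')\le\theta(x)$ whenever $x,x'\in F$ and $x'-x\in\Gamma$.
Moreover, $\theta$ and $1/f$ are bounded on $F$, and (\ref{eq.m})
holds uniformly on $F$. The function
\[
\tilde\theta(x')=\min\Big(\sup_F\theta,\
\inf\{\theta(x):x\in F,\ x'-x\in\Gamma\}\Big)
\]
equals $\theta$ on $F$ and is monotone in each coordinate of that
basis. Such functions are differentiable a.e. \cite{CC}. Hence
$\theta$ is approximately differentiable a.e. on $F$.

Let $x_0\in F$. By (\ref{eq.m}), for small $\rho$ and every interval
$I$ of length $\rho^2$ we have
$|F\cap B_\rho(x_0)\cap\{\theta\in I\}|\le C\rho^{n+1}$. Adding these
bounds gives, for $\rho\le\eps$,
\[
|F\cap B_\rho(x_0)\cap\{|\theta-\theta(x_0)|\le\eps\rho\}|
\le C\eps\rho^n.
\]
So the approximate gradient cannot vanish at a density point of $F$.
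Comparison with (\ref{eq.exp2}) shows that
$e(x_0)=-\nabla\theta(x_0)/|\nabla\theta(x_0)|$. In the original
coordinates, (\ref{eq.exp2}) is now (\ref{eq.exp}).
\end{proof}

\begin{corollary}
Let $(t,p)$ lie in the continuation region. Almost surely on
$\{\tau<t,\ \Psi(S_\tau)\ne0\}$, the conclusions of Theorem
\ref{tw.reg} hold at $S_\tau$. The law of $\tau$ restricted to this
event has a density.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{tw.law}(i). For the
second, recall that $\tau=t-\Theta(S_\tau)$ on this event, and that an
approximate gradient vanishes a.e. on the preimage of a null set.
\end{proof}

\section{The cost of discrete exercise}

Let $V^h(t,p)$ be the price of the option when exercise is allowed
only at maturity and at the following dates:
\begin{enumerate}
\item[(B)] the dates at which the time to maturity is a multiple of
$h$, or
\item[(P)] the jump times of an independent Poisson process of
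intensity $1/h$.
\end{enumerate}
Case (B) is the Bermudan option. In case (P), $V^h$ solves the
penalized equation
\[
\partial_tV^h=L_{BS}V^h-rV^h+h^{-1}(\psi-V^h)^+,\qquad V^h(0,\cdot)=\psi
\]
(see \cite{DW1,Li}). This is the approximation of the reflected BSDE
used in \cite{KR}. A time $t$ will be called admissible if
$t\in h\mathbb N$ in case (B). In case (P) every $t>0$ is admissible.
With $\zeta$ the Riemann zeta function, put
\[
(\kappa,\beta)=\Big(\frac14,\,-\frac{\zeta(1/2)}{\sqrt{2\pi}}\Big)
\ \mbox{ in case (B)},\qquad
(\kappa,\beta)=\Big(\frac12,\,\frac1{\sqrt2}\Big)\ \mbox{ in case (P)}.
\]

These constants come from a one-dimensional problem which in case (B)
is essentially that of \cite{Ch,DW2}. Let $\vartheta=1$ in case (B),
and let $\vartheta$ be a standard exponential variable in case (P).
With $W$ an independent real Brownian motion, define for $\xi\in\BR$
\begin{gather*}
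\Pi\phi(\xi)=E\phi(\xi+W_\vartheta),\qquad
\alpha(\xi)=E\int_0^\vartheta\ind_{\{\xi+W_s\le0\}}\,ds,\\
\TT\phi(\xi)=\min\{\xi_+^2,\ \Pi\phi(\xi)+\alpha(\xi)\}.
\end{gather*}

\begin{lemma}
\label{lem.cell} There is a bounded continuous function $\phi_*$ such
that $\TT^kC\to\phi_*$ pointwise for every constant $C\ge0$. It
satisfies $\phi_*(\xi)\to\kappa$ as $\xi\to\infty$, and
$\xi_+^2-\Pi\phi_*(\xi)-\alpha(\xi)$ has the sign of $\xi-\beta$.
\end{lemma}
\begin{proof}
Let $(\xi_i)$ be the random walk with steps distributed as
$W_\vartheta$, and let $\eta_\lambda=\inf\{i\ge0:\xi_i\le\lambda\}$.
The function $\TT^kC$ is the least expected cost in the problem where
each step costs $\alpha(\xi_i)$, stopping before time $k$ costs
$(\xi_i)_+^2$, and reaching time $k$ costs $C$. By It\^o's formula,
\[
\Pi(\xi_-^2)=\xi_-^2+\alpha,\qquad\Pi(\xi_+^2)=\xi_+^2+1-\alpha.
\]
The overshoots of the walk have uniformly exponential tails. So the
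first identity shows that, with no time limit, the cost of
$\eta_\lambda$ is $E\xi_{\eta_\lambda}^2-\xi_-^2$. For $\lambda=0$
this is bounded in $\xi$. Hence $\TT^k0$ increases to a bounded
solution of $\phi_*=\TT\phi_*$, which is continuous. It is always
optimal to stop on $(-\infty,0]$, so
$0\le\TT^kC-\TT^k0\le CP(\eta_0\ge k)\to0$.

By the second identity, $\chi_k=\xi_+^2-\TT^k0$ satisfies
$\chi_{k+1}=(\Pi\chi_k-1)_+$. Therefore $\chi=\xi_+^2-\phi_*$ is
nondecreasing. The function $\xi_+^2-\Pi\phi_*-\alpha=\Pi\chi-1$ is
then strictly increasing and has a unique zero $\lambda_*$. Iterating
$\phi_*=\TT\phi_*$ shows that $\phi_*$ is the cost of
$\eta_{\lambda_*}$ and does not exceed the cost of any
$\eta_\lambda$.

As $\xi\to\infty$, the renewal theorem shows that the cost of
$\eta_\lambda$ tends to $E(\lambda-R)^2$. Here $R$ has the density
$P(\mathsf H>x)/E\mathsf H$, $x>0$, and $\mathsf H$ is the ladder
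height of the walk. Hence $\lambda_*=ER$ and
$\phi_*(\infty)=\operatorname{Var}R$. The Wiener--Hopf factorization
\cite[Chapter XVIII]{F} reads
$1-Ee^{-s^2\vartheta/2}=|1-Ee^{is\mathsf H}|^2$, so
\[
|Ee^{isR}|^2=\frac2{s^2}\big(1-Ee^{-s^2\vartheta/2}\big)
=1-\frac{s^2}4E\vartheta^2+o(s^2).
\]
Thus $\operatorname{Var}R=E\vartheta^2/4=\kappa$. In case (B),
$ER=-\zeta(1/2)/\sqrt{2\pi}$ by \cite{Ch} (see also \cite{CP}). In
case (P), $R$ is exponential with mean $1/\sqrt2$.
\end{proof}

\begin{tw}
\label{tw.ber} Assume \mbox{\rm(A)}.
\begin{enumerate}
\item[\rm(i)] For every $(t,p)$ in the continuation region,
\begin{equation}
\label{eq.main} \lim_{h\to0}\frac{V(t,p)-V^h(t,p)}h
=\kappa\,E_p\big[e^{-r\tau}\Psi^-(S_\tau);\,\tau<t\big].
\end{equation}
\item[\rm(ii)] For almost every $p$ with $0<\Theta(p)<\infty$ and
$\Psi(p)\ne0$ the following holds. Let $t_h=\Theta(p)+O(h)$ be
admissible and $y\in\BR^n$. For all small $h$, at an exercise date
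with state $(t_h,p+\sqrt h\,y)$ it is optimal to exercise if
$\nu(p)\cdot y<\beta$, and it is not optimal if
$\nu(p)\cdot y>\beta$.
\end{enumerate}
\end{tw}

Note that $\Psi$ is defined only a.e., so Theorem \ref{tw.law} is
needed even to give a meaning to (\ref{eq.main}).

\begin{proof}
Put $U^h=e^{b\cdot x}V^h$ and $w_h=(U-U^h)/h\ge0$. All times stay in a
bounded interval. In the new coordinates, (i) says that for
$z\in\CC$,
\[
w_h(z)\to\kappa E_z[e^{-c\tau}f^+(X_\tau);\,\tau<t].
\]

\emph{Step 1: a priori bounds.} The process $e^{-cs}U(Z_s)$ is a
martingale up to $\tau$. The process $e^{-cs}U^h(Z_s)$ is a
supermartingale, and it is a martingale as long as $U^h>g$. So for
every stopping time $\eta\le\tau$ of $X$,
\begin{equation}
\label{eq.sub} w_h(z)\le E_z[e^{-c\eta}w_h(Z_\eta)],
\end{equation}
with equality if $U^h(Z_s)>g(X_s)$ for all $s<\eta$. If $z\in\EE$, we
may exercise at the first available date. By (\ref{eq.g}) this gives
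\[
w_h(z)\le\frac1hE_z\int_0^{h\vartheta\wedge t}f^+(X_s)\,ds,\qquad
z\in\EE.
\]
Also $w_h(\cdot,0)=0$. Taking $\eta=\tau$ in (\ref{eq.sub}), we find a
constant $C_0$ such that everywhere
\begin{equation}
\label{eq.bound} 0\le w_h\le C_0e^{C_0|x|}.
\end{equation}
For $z\in\CC$, Theorem \ref{tw.law}(i) shows that $X_\tau$ is a.s. a
Lebesgue point of $f^+$. Hence
\begin{equation}
\label{eq.crude} \limsup_{h\to0}w_h(Z_\tau)
\le f^+(X_\tau)\ind_{\{\tau<t\}},\qquad P_z\mbox{-a.s.}
\end{equation}

\emph{Step 2: the boundary layer.} Let $F\subset D$ be a compact set of
flat points satisfying (\ref{eq.exp2}), on which $\theta$, $f$ and $e$
are continuous. Assume also that the convergences
\[
\rho^{-2}u^\rho\to f_0(e\cdot y)_+^2\ \mbox{ locally uniformly},\qquad
(f\ind_\EE)^\rho\to f_0\ind_{\{e\cdot y\le0\}}\ \mbox{ in }L^1_{loc},
\]
as well as that of $(\ind_\EE)^\rho$, are uniform in $x_0\in F$. By
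the theorems of Egorov and Lusin, an increasing sequence of such sets
exhausts $D$ up to a null set. Write
$\hat F=\{(x,\theta(x)):x\in F\}$.

Let $\delta>0$ be the waiting time until the next exercise date, and
put $\bar w_h=\min(w_h,u/h)$ and
\[
I_h(z)=E_z\Big[e^{-c\delta}\bar w_h(Z_\delta)
+\frac1h\int_0^\delta e^{-cs}(f\ind_\EE)(Z_s)\,ds\Big].
\]
By (\ref{eq.eep}), the value of waiting is $U-hI_h$. Therefore, at
admissible times,
\begin{equation}
\label{eq.dp} \bar w_h=\min(u/h,\,I_h),
\end{equation}
and exercise is optimal exactly when $u/h\le I_h$. Moreover, $w_h=I_h$
wherever $U^h>g$.

Consider sequences $h\to0$ and points
\begin{equation}
\label{eq.seq} z_h=z'_h+(\sqrt h\,y_h,\,hs_h),\qquad
\hat F\ni z_h'\to(x',\theta(x')),\quad y_h\to y,\quad s_h=O(1).
\end{equation}
Put $\xi=e(x')\cdot y$. Then $u(z_h)/h\to f(x')\xi_+^2$. If the times
of $z_h$ are admissible, then $\delta=h\vartheta$ unless maturity comes
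first, and the integral term in $I_h(z_h)$ tends to
$f(x')\alpha(\xi)$. We claim that, with $C$ depending only on $F$, all
such sequences with admissible times satisfy
\[
f(x')\,\TT^k0(\xi)\le\liminf\bar w_h(z_h)\le\limsup\bar w_h(z_h)
\le f(x')\,\TT^kC(\xi)
\]
for every $k$. For $k=0$ this follows from (\ref{eq.bound}). For the
inductive step, realize $Z_\delta$ by Brownian scaling as
$z_h+(\sqrt h\,W_\vartheta,-h\vartheta)$, with $W$ now
$n$-dimensional. Almost surely this is again a sequence of the form
(\ref{eq.seq}) with admissible times. So the step follows from
(\ref{eq.dp}), (\ref{eq.bound}) and Fatou's lemma. By Lemma
\ref{lem.cell},
\[
\bar w_h(z_h)\to f(x')\phi_*(\xi),\qquad
\frac{u(z_h)}h-I_h(z_h)\to
f(x')\big(\xi_+^2-\Pi\phi_*(\xi)-\alpha(\xi)\big).
\]
Taking for $F$ a single point, we obtain (ii).

Now let the times of $z_h$ be arbitrary. We still have
$\delta\le h\vartheta$, and the time of $Z_\delta$ is admissible.
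Since $\phi_*$ is bounded and tends to $\kappa$ at infinity, we
conclude that
\begin{equation}
\label{eq.layer} \limsup|I_h(z_h)-\kappa f(x')|\le\gamma(\xi)f(x'),
\end{equation}
where $\gamma$ is a fixed nonincreasing function with
$\gamma(\infty)=0$.

\emph{Step 3: entering the layer.} Fix $z\in\CC$ and $R>C_0$, and let
\[
\eta_h=\inf\{s\ge0:u(Z_s)\le Rh\,e^{C_0|X_s|}\}.
\]
Then $\eta_h\uparrow\tau$ as $h\downarrow0$. For small $h$, equality
holds at time $\eta_h$, and $U^h>g$ along the path up to and including
that time, by (\ref{eq.bound}). We claim that on the event
$\{Z_\tau\in\hat F\}$,
\begin{equation}
\label{eq.tight} h^{-1/2}\dist(Z_{\eta_h},\hat F)
\mbox{ is bounded in probability as }h\to0.
\end{equation}

To see this, let $z_j$ be any points with
$0<\rho_j=\dist(z_j,\hat F)\to0$ and $u(z_j)=o(\rho_j^2)$. Rescale by
$\rho_j$ about a nearest point of $\hat F$. Along a subsequence, the
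rescaled $z_j$ converge to a point of the limiting half-space
$\{e\cdot y\le0\}$. By (H), the process started at $z_j$ leaves $\CC$
within distance $\rho_j/2$ with probability tending to one. Thus
$P_{z_j}(Z_\tau\in\hat F)\to0$. It follows that for every $\eps>0$
there is $\eps'>0$ such that $P_{z'}(Z_\tau\in\hat F)\le\eps$ whenever
\[
0<\dist(z',\hat F)\le\eps',\qquad u(z')\le\eps'\dist(z',\hat F)^2.
\]
On $\{Z_\tau\in\hat F\}$ we have $\dist(Z_{\eta_h},\hat F)\to0$ and
$u(Z_{\eta_h})=O(h)$. The strong Markov property at $\eta_h$ now gives
(\ref{eq.tight}).

A sequence (\ref{eq.seq}) with $u(z_h)\ge Rh$ has
$\xi\ge(R/\max_Ff)^{1/2}$. Combining this with (\ref{eq.layer}),
(\ref{eq.tight}) and (\ref{eq.bound}), we obtain
\begin{equation}
\label{eq.onF} \limsup_{h\to0}E_z\big[\,|e^{-c\eta_h}w_h(Z_{\eta_h})
-\kappa e^{-c\tau}f(X_\tau)|;\ Z_\tau\in\hat F\big]\le\gamma_R,
\end{equation}
where $\gamma_R\to0$ as $R\to\infty$ with $F$ fixed.

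\emph{Step 4: conclusion.} Put
$J_F=\kappa E_z[e^{-c\tau}f(X_\tau);\,Z_\tau\in\hat F]$. Equality
holds in (\ref{eq.sub}) for $\eta=\eta_h$. As $w_h\ge0$,
(\ref{eq.onF}) gives
\[
\liminf_{h\to0}w_h(z)\ge J_F-\gamma_R.
\]
For the upper bound let
$\Lambda_h=\{\dist(Z_{\eta_h},\hat F)\le h^{1/4}\}$. Since $\hat F$ is
closed, (\ref{eq.tight}) shows that
$\ind_{\Lambda_h}\to\ind_{\{Z_\tau\in\hat F\}}$ in probability. Apply
(\ref{eq.sub}) to the stopping time equal to $\eta_h$ on $\Lambda_h$
and to $\tau$ elsewhere. By (\ref{eq.onF}), (\ref{eq.crude}) and
(\ref{eq.bound}),
\[
\limsup_{h\to0}w_h(z)\le J_F+\gamma_R
+E_z[f^+(X_\tau);\,\tau<t,\ Z_\tau\notin\hat F].
\]
Let $R\to\infty$, and then let $F$ increase to almost all of $D$. By
Theorem \ref{tw.law}(i), the last term tends to zero and $J_F$ tends
to $\kappa E_z[e^{-c\tau}f^+(X_\tau);\,\tau<t]$. This proves (i).
\end{proof}

In particular, two-point extrapolation removes the leading error.

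\begin{corollary}
Assume \mbox{\rm(A)}. In both cases \mbox{\rm(B)} and \mbox{\rm(P)},
$2V^h-V^{2h}=V+o(h)$ at every point of the continuation region.
\end{corollary}

We end with examples. The last two show that the word
``approximately'' in Theorem \ref{tw.reg} and the lower bound on the
Hessian in (A) cannot be dropped.

\begin{enumerate}
\item \underline{Calls on indices, spreads and the maximum}

Here $\Psi^-$ is computed in \cite{KR}. For
$\psi(p)=(\sum_iw_ip_i-K)^+$ with real weights, (\ref{eq.main}) reads
\[
V-V^h=\kappa h\,E_p\Big[e^{-r\tau}
\Big(\sum_iw_id_iS^i_\tau-rK\Big);\,\tau<t\Big]+o(h).
\]
For $\psi(p)=(\max_ip_i-K)^+$ the sum is replaced by $d_jS^j_\tau$,
where $j$ is the index of the most expensive asset at time $\tau$.

\item \underline{Puts on one asset, on a basket and on the minimum}

Let $\psi(p)=(K-\sum_iw_ip_i)^+$ with $w_i>0$, or
$\psi(p)=(K-\min_ip_i)^+$. Assume that $d_i\le r$ for all $i$. Then in
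the continuation region
\begin{equation}
\label{eq.put} V-V^h=\kappa h\Big(rV-\sum_i(r-d_i)p_i\,\partial_iV\Big)
+o(h).
\end{equation}
Indeed, $\psi$ is affine near almost every point, and there
\[
-\Psi=r\psi-\sum_i(r-d_i)p_i\partial_i\psi\ge0.
\]
Suppose that $f\ge f_*>0$ on a ball in which $g$ is smooth. Since
$u\to0$ locally uniformly as $t\to0$, comparison of $u$ with
$f_*|x-x_1|^2/n$ shows that $u(x_1,t)=0$ for all $x_1$ in a smaller
ball and all small $t$. Hence $\Psi(S_t)=0$ a.s. on $\{\tau=t\}$, and
the expectation in (\ref{eq.main}) equals
$-E_p[e^{-r\tau}\Psi(S_\tau)]$.

The functions $V$ and $p_i\partial_iV$ solve the Black and Scholes
equation in the continuation region. The proof of Lemma
\ref{lem.basic} shows that their growth bounds, and the semiconvexity
of $V$ in $p$, are uniform down to $t=0$. In particular, $\nabla V$
converges along the path to $\nabla\psi(S_\tau)$, which exists a.s.
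Therefore
\[
V=E_p[e^{-r\tau}\psi(S_\tau)],\qquad
p_i\partial_iV=E_p[e^{-r\tau}S^i_\tau\,\partial_i\psi(S_\tau)],
\]
and (\ref{eq.put}) follows.

\item \underline{Puts with a dense set of strikes}

Let $n=1$, $r>0$, $d_1=0$ and $\psi(p)=\sum_k2^{-k}(K_k-p)^+$, where
$\{K_k\}$ is a dense subset of $(0,1)$. For $t>0$ the function
$V(t,\cdot)$ is $C^1$, so it cannot touch $\psi$ at a kink. Thus
$\Theta(K_k)=0$ for all $k$, and the exercise region is nowhere dense.
Early exercise does occur, since otherwise $V\le e^{-rt}\psi(0+)$,
which is less than $\psi$ near $0$. As $\Psi<0$ a.e. on $(0,1)$,
Theorem \ref{tw.law} shows that the set to which Theorem \ref{tw.reg}
applies has positive measure. The function $\Theta$ is discontinuous
at each of its points.

\item \underline{Capped calls}

The payoff $(\min(p,L)-K)^+$, $L>K$, has a concave kink. Without
dividends and with $r>0$, the option is exercised when the price first
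reaches $L$ (see \cite{BD1}). For $p<L$ the law of $S_\tau$ then has
an atom, so Theorem \ref{tw.law} fails.
\end{enumerate}

\end{document}
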